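\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\skal}[1]{\langle #1\rangle}
\newcommand{\xf}{\boldsymbol{F}}
\newcommand{\xt}{\boldsymbol{T}}
\newcommand{\xb}{\boldsymbol{B}}
\DeclareMathOperator*{\opt}{opt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Med}{Med}

\begin{document}

\title{Coin Flipping Can Exponentially Speed Up Pure Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure dynamic programming algorithms use only $(\min,+)$ or only $(\max,+)$ operations. We show that they cannot be derandomized, and that the gap is almost as large as it can be. For every $\epsilon>0$, some $0/1$ optimization problem on $n$ variables is solved exactly, with bounded error probability, by $O(n)$ such operations, but requires $2^{(1-\epsilon)n}$ of them without randomness. For minimization, a gap survives even if the deterministic algorithm may miss the optimum by a logarithmic factor. The construction also shows that one multiplication by a constant can save exponentially many operations, which answers a question of Hertrich and Stargalla. In the other direction, every randomized pure dynamic program can be turned into a linear program larger by only a polynomial factor in $n$.
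\end{abstract}

\maketitle

\section{Introduction}

Does randomness help dynamic programming (DP)? Jukna~\cite{J20} showed that it helps little if the recursion equations may use a rich enough set of operations. A probabilistic circuit with simple semialgebraic gates can be replaced by a majority vote of its deterministic copies, at a roughly quadratic cost in size.

This leaves out the most basic DP algorithms. A DP algorithm is \emph{pure} if it uses only $(\min,+)$ or only $(\max,+)$ operations. The algorithms of Bellman--Ford, Floyd--Warshall and Held--Karp are pure. Their mathematical model is that of \emph{tropical circuits}, and these circuits cannot compute a majority vote. In~\cite{J20} they were derandomized only under one-sided error, where the circuit never reports a value better than the optimum. The following question remained open.
\begin{itemize}
\item \emph{Can every bounded-error pure DP algorithm be efficiently derandomized? That is, does $\mathsf{BPP}\subseteq\mathsf{P}/\mathrm{poly}$ hold for tropical circuits?}
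\end{itemize}
We show that the answer is \emph{no}.

A nonempty set $A\subseteq\{0,1\}^n$ of feasible solutions defines the optimization problem
\[
f_A(x)=\opt_{a\in A}\ \skal{a,x},\qquad x\in\RR_+^n,
\]
where $\opt$ is $\min$ or $\max$. Unless stated otherwise, our results hold for both choices. A \emph{tropical circuit} has fanin-$2$ gates $\opt$ and $+$, and its inputs are variables and nonnegative constants. Its \emph{size} is the number of gates. As in \cite[Section~10.2]{J20}, a \emph{probabilistic} tropical circuit of size $s$ is a random variable $\xf$ whose values are tropical circuits of size at most $s$. It \emph{solves} $f_A$ if $\Pr\{\xf(x)=f_A(x)\}\geq 2/3$ for every $x\in\RR_+^n$.

\subsubsection*{Exactly computing circuits}

\begin{thm}[Main result]\label{thm:main}
For every fixed $\epsilon>0$ and all sufficiently large $n$, there is a set $A\subseteq\{0,1\}^n$ such that
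\begin{enumerate}
\item[(i)] $f_A$ is solved by a probabilistic tropical circuit of size $O(n)$;
\item[(ii)] every deterministic tropical circuit solving $f_A$ has size at least $2^{(1-\epsilon)n}$.
\end{enumerate}
The same holds with the bounds $O(n\log n)$ in {\rm(i)} and $2^{n-o(n)}$ in {\rm(ii)}.
\end{thm}

Neither bound has much room for improvement. Exhaustive search solves every $0/1$ problem with $2^{n+1}$ gates, and $\Omega(n)$ gates are needed just to add up the weights of a solution with $\Omega(n)$ elements. So coin flipping can bring pure DP from nearly exhaustive search down to linear time. The set $A$ is designed for this purpose, but a variant of it belongs to a classical family.

\begin{cor}\label{cor:matroid}
For every fixed $\epsilon>0$ and all sufficiently large $n$, there is a matroid on $n$ elements whose optimum weight basis problem has probabilistic tropical circuits of size $O(n^3)$, but requires deterministic tropical circuits of size $2^{(1-\epsilon)n}$.
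\end{cor}

Hertrich and Stargalla~\cite{HS26} added to tropical circuits gates that multiply by a positive constant. They asked whether such gates can reduce the circuit size for any $0/1$ problem at all. One such gate, placed at the output, can already save almost everything.

\begin{cor}\label{cor:scalar}
For the sets $A$ with the $2^{(1-\epsilon)n}$ lower bound in Theorem~\ref{thm:main}, there is a positive integer $M=O(n)$ such that $M\cdot f_A$ is computed by a deterministic tropical circuit of size $O(n^2)$.
\end{cor}

\subsubsection*{Approximating circuits}
A $(\min,+)$ circuit $F$ \emph{approximates} $f_A$ within a factor $k$ if $f_A(x)\leq F(x)\leq k\cdot f_A(x)$ for all $x\in\RR_+^n$. Giving up exactness does not compensate for giving up randomness.

\begin{thm}\label{thm:approx}
There is an absolute constant $c$ such that, for all integers $k\geq1$ and $n\geq 2^{ck}$, some minimization problem $f_A$ with $A\subseteq\{0,1\}^n$ has the following properties.
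\begin{enumerate}
\item[(i)] It is solved exactly by a probabilistic $(\min,+)$ circuit of size at most $2^{ck}n$.
\item[(ii)] Every deterministic $(\min,+)$ circuit approximating it within the factor $k$ has size at least $2^{n/2^{ck}}$.
\end{enumerate}
\end{thm}

For every constant factor, the gap is thus $O(n)$ versus $2^{\Omega(n)}$. For every fixed $0<\delta<1$ and a factor of $\Omega(\log n)$, it is $n^{1+\delta}$ versus $2^{n^{1-\delta}}$.

\subsubsection*{What can still be derandomized}
Our last two results limit the power of coin flipping. The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of inequalities in a linear program whose feasible region projects onto $P$. For a finite set $B\subset\NN^n$, let
\[
P(B)=\{y\in[0,1]^n\colon y\geq z\text{ for some }z\in\conv(B)\}
\]
in the case of minimization. In the case of maximization, replace $y\geq z$ by $y\leq z$. Optimizing nonnegative weights over $P(A)$ is the problem $f_A$. If $A$ is \emph{homogeneous}, that is, if all its vectors have equally many ones, then $\conv(A)$ is a face of $P(A)$.

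\begin{thm}\label{thm:lp}
If $A\subseteq\{0,1\}^n$ and $f_A$ is solved by a probabilistic tropical circuit of size $s$, then $\xc(P(A))=O(n^3(s+n))$.
\end{thm}

Hence, the bounds of Rothvoss~\cite{R17} imply that probabilistic pure DP needs $2^{\Omega(N)}$ operations for the travelling salesman and perfect matching problems on $N$ vertices. If feasibility is defined by linear equations, no linear program is needed.

\begin{thm}\label{thm:eq}
Let $E$ be a nonnegative integer matrix without zero columns, and suppose that $A=\{a\in\NN^n\colon Ea=d\}$ is a nonempty subset of $\{0,1\}^n$. If $f_A$ is solved by a probabilistic tropical circuit of size $s$, then it is solved by a deterministic one of size at most $(s+1)(1+3\ln|A|)$.
\end{thm}

For example, the assignment problem on $K_{N,N}$ requires deterministic size $\Omega(N2^N)$~\cite{JS82}. So it requires probabilistic size $\Omega(2^N/\log N)$.

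\begin{rem}[The kind of randomness]
The circuits in Theorems~\ref{thm:main} and~\ref{thm:approx} err only by reporting a value \emph{better} than the optimum. Thus the two kinds of one-sided error behave in opposite ways. The coins select which terms appear in the recursion equations. In Theorem~\ref{thm:main} this can also be done by one fixed circuit of size $O(n)$, in which a random input with value $0$ or $\infty$ ($-\infty$ for maximization) is added to each possible term. Random inputs with only finite values are of no use, by Lemma~\ref{lem:const} below.
\end{rem}

\subsubsection*{Organization}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:route} outlines three steps, which are carried out in Sections~\ref{sec:step1}--\ref{sec:step3}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}, Theorem~\ref{thm:approx} in Section~\ref{sec:approx}, and Theorems~\ref{thm:lp} and~\ref{thm:eq} in Section~\ref{sec:derand}.

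\section{Related work}\label{sec:related}

Lower bounds for deterministic tropical circuits go back to Jerrum and Snir~\cite{JS82}; see the book~\cite{J23}, and~\cite{HS26,KN25} for recent results. Approximating circuits were studied by Jukna and Seiwert~\cite{JS20}, and their connection to monotone read-$k$ circuits by Jukna~\cite{J22}. We know of no earlier superpolynomial gap between probabilistic and deterministic tropical circuits.

For \emph{decision} problems, fingerprinting is known to help read-once branching programs exponentially, even against nondeterminism; see Ablayev and Karpinski~\cite{AK96} and Sauerhoff~\cite{S98}. This does not directly give a result for optimization. A fingerprint wrongly accepts a given infeasible solution with small probability, but an optimizing circuit searches through exponentially many solutions and finds the wrongly accepted ones.

We avoid this by keeping the infeasible solutions apart from each other, using a coloring of Graham and Sloane~\cite{GS80}. Deleting solutions of one color is the standard construction of sparse paving matroids, and was used in~\cite{JS20} for a counting argument against tropical circuits. Optimization with forbidden vertices was studied in~\cite{AADK15}.

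Lower bounds of the form $2^{n-o(n)}$ for monotone arithmetic circuits were obtained by Gashkov and Sergeev~\cite{GS12} from \emph{thin sets}, and Lemma~\ref{lem:thin} below is a version of their bound. What we need in addition is a nearly full-size thin set that can be fingerprinted with constant memory. Our construction borrows three ideas. Quadratic equations can be cheaply fingerprinted while being hard for deterministic models, as in Chattopadhyay, Lovett and Vinyals~\cite{CLV19}. Algebraic curves allow evaluation of products over a fixed field, as in Chudnovsky and Chudnovsky~\cite{CC88}. Expansion of subspaces can be read off from leading coordinates, as in Dvir and Shpilka~\cite{DS11}.

The lower bound in Theorem~\ref{thm:approx} adapts to circuits the rectangle method for branching programs~\cite{BRS93,BJS01}, which was applied to linear codes in~\cite{J09}. Theorem~\ref{thm:lp} combines amplification in the style of Valiant~\cite{V84} with the evaluation of Boolean formulas on polytopes, as in~\cite{FHW21}.

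\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $\NN$ contains $0$. We write $X+Y=\{x+y\colon x\in X,\ y\in Y\}$. The notation $f_B$ is used for all finite nonempty sets $B\subset\NN^n$.

\subsection{Produced sets}
Each node of a circuit \emph{produces} a subset of $\NN^n$. The input $x_i$ produces the $i$th unit vector, and a constant produces the zero vector. An $\opt$ gate produces the union, and a $+$ gate the sumset, of the sets produced at its two inputs. A circuit is \emph{constant-free} if it uses no constant other than $0$. A constant-free circuit whose output gate produces $B$ computes $f_B$.

The facts in this section are standard for deterministic circuits~\cite{JS82,J23}.

\begin{lem}\label{lem:const}
If a deterministic circuit solves or approximates $f_A$, or a probabilistic circuit solves $f_A$, then it still does so after all constants are replaced by $0$.
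\end{lem}

\begin{proof}
Let $F^0$ be obtained from $F$ in this way. The difference $F-F^0$ is bounded, so $F(\lambda x)/\lambda\to F^0(x)$ as $\lambda\to\infty$. Since $f_A(\lambda x)=\lambda f_A(x)$, the deterministic claims follow.

In the probabilistic case, fix $x$. Each of the events $\xf(\lambda x)=\lambda f_A(x)$, for $\lambda=1,2,\ldots$, has probability at least $2/3$. So, with probability at least $2/3$, infinitely many of them occur, and then $\xf^0(x)=f_A(x)$.
\end{proof}

From now on, all circuits are constant-free. Suppose that a circuit produces $B$, and fix a weighting $x$. At each $\opt$ gate whose two inputs have different values on $x$, delete the wire from the worse input. By induction on the gates, the resulting \emph{$x$-tight subcircuit} produces exactly those vectors of $B$ that are optimal for $x$.

Call $a\in A$ \emph{extremal} if it is coordinatewise minimal in $A$ (for minimization) or maximal in $A$ (for maximization).

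\begin{lem}\label{lem:generic}
For every extremal $a\in A\subseteq\{0,1\}^n$ there is a weighting $x\in\RR_+^n$ such that $f_B(x)=f_A(x)$ implies $a\in B$. In particular, a probabilistic circuit solving $f_A$ produces $a$ with probability at least $2/3$.
\end{lem}

\begin{proof}
Put weight $1$ on $\supp(a)$. Elsewhere put weight $n+1$ for minimization, and $1/(n+1)$ for maximization. Then $a$ is the unique optimum in $A$. This remains true after a small perturbation that makes the weights linearly independent over $\QQ$. Now $\skal{b,x}=\skal{a,x}$ with $b\in\NN^n$ forces $b=a$.
\end{proof}

\begin{lem}\label{lem:hom}
If $A\subseteq\{0,1\}^n$ is homogeneous and a deterministic circuit of size $s$ solves $f_A$, then some circuit of size at most $s$ produces exactly $A$.
\end{lem}

\begin{proof}
Let the vectors of $A$ have $w$ ones, and let $B$ be the produced set. By Lemma~\ref{lem:generic}, $A\subseteq B$. The tight subcircuit for the all-$1$ weighting produces the set $B'\supseteq A$ of vectors in $B$ with coordinate sum $w$. Let $b\in B'$. For minimization, take the weighting that is $0$ on $\supp(b)$ and $1$ elsewhere; the circuit outputs $0$. For maximization, exchange $0$ and $1$; the circuit outputs at least $w$. In both cases some $a\in A$ has $\supp(a)\subseteq\supp(b)$. The coordinate sums of $a$ and $b$ are equal, so $b=a$.
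\end{proof}

\subsection{Colored block systems}
Partition the $n$ coordinates into \emph{blocks}, and give each block an integer \emph{quota} between $0$ and its size. Let $U\subseteq\{0,1\}^n$ be the set of vectors that have, in each block, exactly as many ones as its quota. The set $U$ is homogeneous. A \emph{swap} exchanges a $1$ and a $0$ within one block, and two vectors of $U$ that differ by one swap are \emph{neighbors}. We always assume that some quota is strictly between $0$ and the size of its block, so that every vector of $U$ has a neighbor. Let $\kappa$ be the largest quota plus one.

Give each coordinate $i$ a label $\lambda_i$ from a finite abelian group $\Gamma$, with distinct labels within each block. The \emph{color} of $z\in\ZZ^n$ is $\chi(z)=\sum_i z_i\lambda_i$. Neighbors have different colors. We write $U_\gamma=\{a\in U\colon\chi(a)=\gamma\}$.

\begin{lem}\label{lem:dp}
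Let $\varphi$ be a homomorphism from $\ZZ^n$ to a finite abelian group $G$, and let $Z\subseteq G$. The set $\{a\in U\colon\varphi(a)\in Z\}$, if nonempty, is produced by a circuit of size $O(n\kappa|G|)$.
\end{lem}

\begin{proof}
Scan the coordinates block by block. A state records the number of ones chosen in the current block and the value of $\varphi$ on the prefix chosen so far. At the end of a block, discard the states that miss its quota. For each $i$ and each reachable state, one gate produces the prefixes of length $i$ leading to this state. It is obtained from at most two gates of the previous layer, by adding $x_i$ to one of them and applying $\opt$. Finally, apply $\opt$ to the last states with values in $Z$.
\end{proof}

\section{The route to the separation}\label{sec:route}

All our hard problems have the form
\begin{equation}\label{eq:A}
A=C\cup(U\setminus U_\gamma)\qquad\text{for a nonempty set $C\subseteq U$ and a color $\gamma$.}
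\end{equation}
Solutions of color $\gamma$ must belong to $C$, and all other solutions are feasible for free. Two properties of $C$ matter.
\begin{itemize}
\item A \emph{test} of size $s$ for $C$ is a random set $\xt$ that always satisfies $C\subseteq\xt\subseteq U$, is always produced by a circuit of size at most $s$, and has $\Pr\{a\in\xt\}\leq1/3$ for each $a\in U\setminus C$.
\item The set $C$ is \emph{$t$-thin} if there are no $X,Y\subseteq\NN^n$ with $|X|>t$, $|Y|>t$ and $X+Y\subseteq C$.
\end{itemize}
The proof of Theorem~\ref{thm:main} has three steps.
\begin{description}
\item[Step 1] A small test for $C$ gives a small probabilistic circuit for $f_A$.
\item[Step 2] If $C\cap U_\gamma$ is large and thin, then deterministic circuits for $f_A$ are large.
\item[Step 3] There is a $2^{\epsilon n}$-thin set with $2^{(1-\epsilon)n}$ elements and a test of linear size.
\end{description}

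\section{Step 1: Probabilistic circuits from tests}\label{sec:step1}

Fix a weighting $x\in\RR^n$ and a vector $a^*$ that is optimal for $x$ in all of $U$. The \emph{loss} of $a\in U$ is $|\skal{a,x}-\skal{a^*,x}|$. Let $\delta$ be the smallest loss of a neighbor of $a^*$.

\begin{lem}\label{lem:swap}
Every $a\in U\setminus\{a^*\}$ has loss at least $\delta$. If $\chi(a)=\chi(a^*)$, then its loss is at least $2\delta$.
\end{lem}

\begin{proof}
The vector $a$ is obtained from $a^*$ by $j\geq1$ swaps on disjoint pairs of coordinates. Each of these swaps, applied alone, gives a neighbor of $a^*$. Since $a^*$ is optimal, none of them improves the value, so their losses add up to the loss of $a$. This is at least $j\delta$. If the colors of $a$ and $a^*$ agree, then $j\geq2$.
\end{proof}

\begin{lem}\label{lem:upper}
If $C$ has a test of size $s$, then the problem on the set \eqref{eq:A} is solved by a probabilistic circuit of size $s+O(n\kappa|\Gamma|)$.
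\end{lem}

\begin{proof}
Join the circuit for $\xt$ and the circuit for $U\setminus U_\gamma$ from Lemma~\ref{lem:dp} by an $\opt$ gate. This produces a random set $\xb=\xt\cup(U\setminus U_\gamma)$ with $A\subseteq\xb\subseteq U$.

Fix $x$ and $a^*$ as above. If $a^*\in A$, then $f_{\xb}(x)=f_A(x)$ always holds. Otherwise $a^*\in U_\gamma\setminus C$, and with probability at least $2/3$ we have $a^*\notin\xb$. In this event, every vector of $\xb$ has loss at least $\delta$ by Lemma~\ref{lem:swap}. The best neighbor of $a^*$ has loss exactly $\delta$, and it lies in $A$ because its color is not $\gamma$. So again $f_{\xb}(x)=f_A(x)$.
\end{proof}

The set $\xb$ may contain exponentially many infeasible solutions. The point is that, for a given weighting, only one of them can do any harm.

\section{Step 2: Lower bounds from thinness}\label{sec:step2}

\begin{lem}\label{lem:thin}
Let $t\geq2$. A circuit producing a $t$-thin set $C$ with $|C|>t$ has at least $|C|/t^3$ gates.
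\end{lem}

\begin{proof}
Let $X_v$ be the set produced at a node $v$, and let $Y_v=\{y\in\NN^n\colon X_v+\{y\}\subseteq C\}$. Call $v$ \emph{large} if $|X_v|>t$, and \emph{small} otherwise. The output is large and the inputs are small. By thinness, $|Y_v|\leq t$ for every large $v$.

Given $a\in C$, walk from the output towards the inputs through large gates $v$ with $a\in X_v+Y_v$.
\begin{itemize}
\item If $v$ is an $\opt$ gate, then $a\in X_u+Y_v$ for one of its inputs $u$, and $Y_v\subseteq Y_u$. Move to $u$ if it is large, and stop otherwise.
\item If $v=u+u'$, then $X_{u'}+Y_v\subseteq Y_u$, so $a\in X_u+Y_u$. The same holds for $u'$. Move to a large input if there is one, and stop otherwise.
\end{itemize}
At most $2t\cdot t$ vectors $a$ can stop at a given $\opt$ gate, and at most $t^2\cdot t$ at a given $+$ gate.
\end{proof}

\begin{lem}\label{lem:lower}
Suppose that $C\cap U_\gamma$ is $t$-thin and has more than $t\geq2$ elements. Then every deterministic circuit solving the problem on the set \eqref{eq:A} has size at least $|C\cap U_\gamma|/(2|\Gamma|^2t^3)$.
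\end{lem}

\begin{proof}
Let $s$ be the size of the circuit. By Lemma~\ref{lem:hom}, we may assume that it produces $A$. Replace each node by one node per color, producing the vectors of that color, and omit the nodes whose sets are empty. Colors add under addition of vectors, so at most $2|\Gamma|^2$ new gates simulate one old gate. The copy of the output for the color $\gamma$ produces $A\cap U_\gamma=C\cap U_\gamma$. Now apply Lemma~\ref{lem:thin}.
\end{proof}

\section{Step 3: A thin set with a small test}\label{sec:step3}

The set $C$ will be the graph of a quadratic map with few outputs. Throughout this section, $p\geq149$ is a prime, $m$ is a positive multiple of $2p$, and $q=17^2=289$.

\subsection{A small set meeting all large sumsets}
Let $J=\{0,\ldots,p-1\}^2$, and order $\ZZ^2$ lexicographically. Let
\[
H=\{(h_1,h_2)\in\{0,\ldots,2p-2\}^2\colon h_2\equiv h_1^2\pmod p\}.
\]
Then $|J|=p^2$ and $|H|\leq4p$.

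\begin{lem}\label{lem:parabola}
If $D,D'\subseteq J$ and $|D|\cdot|D'|\geq p^3$, then $D+D'$ intersects $H$.
\end{lem}

\begin{proof}
For $i\in J$, the set $N_i=\{j\in J\colon i+j\in H\}$ has $p$ elements. If $j\in N_i\cap N_{i'}$ with $i\neq i'$, then
\[
i_2-i'_2\equiv(i_1-i'_1)(i_1+i'_1+2j_1)\pmod p.
\]
This forces $i_1\neq i_1'$ and determines $j_1$, and hence $j$. So $|N_i\cap N_{i'}|\leq1$.

Put $d=|D|$. By the Cauchy--Schwarz inequality, the union of the sets $N_i$ with $i\in D$ has at least $(pd)^2/(pd+d(d-1))$ elements. It therefore misses at most $p^2(p-1)/(p+d-1)<p^3/d\leq|D'|$ elements of $J$, and so it intersects $D'$.
\end{proof}

\subsection{Fingerprints over a fixed field}
We use the following theorem of Garcia and Stichtenoth~\cite{GS96}. For every prime power $\ell$ and every $i\geq1$, there is a function field over $\FF_{\ell^2}$ of genus less than $\ell^i$ with at least $(\ell-1)\ell^i$ rational places.

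\begin{lem}\label{lem:ag}
There are a field $K\supseteq\FF_q$, two $\FF_q$-subspaces $V\subseteq W$ of $K$, and $\FF_q$-linear maps $\pi_1,\ldots,\pi_M\colon W\to\FF_q$ with $1\leq M\leq255m$, such that
\begin{enumerate}
\item[(a)] $\dim V\geq m$ and $\dim W\leq69m$;
\item[(b)] if $u,v\in V$, then $uv\in W$ and $\pi_r(uv)=\pi_r(u)\pi_r(v)$ for all $r$;
\item[(c)] if $w\in W$ is nonzero, then $\pi_r(w)=0$ for at most $M/3$ indices $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=17^i$, where $i\geq1$ is smallest with $g\geq m$; then $g\leq17m$. Take a function field $K$ over $\FF_q$ of genus less than $g$ with at least $16g$ rational places. Choose distinct rational places $P_0,P_1,\ldots,P_M$, where $M=15g$. Let $V$ and $W$ consist of the functions with no poles outside $P_0$, and with pole order at most $2g$ and $4g$, respectively, at $P_0$. Let $\pi_r$ be evaluation at $P_r$.

Property (b) is immediate. By the standard facts on Riemann--Roch spaces \cite[Chapter~1]{St09}, $\dim V\geq2g+1-\mathrm{genus}(K)>g$ and $\dim W\leq4g+1$, and a nonzero function in $W$ has at most $4g\leq M/3$ zeros.
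\end{proof}

\subsection{The construction}
Fix $\FF_q$-linearly independent elements $v_1,\ldots,v_m$ of $V$, and a basis $(w_e)$ of $W$. There are three kinds of coordinates.
\begin{itemize}
\item \emph{Information coordinates} $z_{j,e}$, for $j\in J$ and $1\leq e\leq m$. They are split into $pm/2$ blocks of size $2p$, each with quota $p$.
\item \emph{Check coordinates} $z_{h,e,\sigma}$. For each $h\in H$ and each basis element $w_e$, there is a block of $q$ coordinates indexed by $\sigma\in\FF_q$, with quota $1$.
\item One \emph{color block} of size $2p$, with quota $1$.
\end{itemize}
Their total number is at most $(p^2+10^5p)m+2p$. Let $n$ be at least this number, and make the remaining coordinates singleton blocks with quota $0$. Every block has size at most $2p$. We take $\Gamma=\ZZ/2p\ZZ$ and label the coordinates of each block by $0,1,2,\ldots$.

Define additive maps $\alpha_j\colon\ZZ^n\to V$ and $\beta_h\colon\ZZ^n\to W$ by
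\[
\alpha_j(z)=\sum_e z_{j,e}\,v_e,\qquad
\beta_h(z)=\sum_{e,\sigma}z_{h,e,\sigma}\,\sigma w_e,
\]
and write $\alpha(z)=(\alpha_j(z))_{j\in J}\in K^J$. For $h\in H$, consider the symmetric bilinear form
\[
Q_h(u,v)=\sum_{i,j\in J,\ i+j=h}u_iv_j
\]
on $K^J$. Our set is
\[
C=\{a\in U_0\colon\ \beta_h(a)=Q_h(\alpha(a),\alpha(a))\text{ for all }h\in H\}.
\]
Every choice of the information coordinates that meets the quotas extends to exactly one vector of $C$. Indeed, the equations determine the check blocks, and the condition $\chi(a)=0$ then determines the color block. Since $\binom{2p}{p}\geq2^{2p}/(2p)$, we get
\begin{equation}\label{eq:size}
\log|C|\geq p^2m-\tfrac12pm\log(2p).
\end{equation}

\begin{lem}\label{lem:Cthin}
The set $C$ is $t$-thin for $t=2^{p^{3/2}m}$.
\end{lem}

\begin{proof}
Suppose that $X+Y\subseteq C$ with $|X|,|Y|>t$. Then $X$ and $Y$ consist of $0/1$ vectors. The map $\alpha$ is injective on $X$. Indeed, if $\alpha(a)=\alpha(a')$, then $a$ and $a'$ have the same information coordinates. For any $y\in Y$, so do the vectors $a+y$ and $a'+y$ of $C$, which must therefore be equal.

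Let $L_X\subseteq K^J$ be the $K$-linear span of the differences $\alpha(a)-\alpha(a')$ with $a,a'\in X$. The \emph{leading index} of a nonzero $u\in K^J$ is the largest $j$ with $u_j\neq0$. Let $D_X$ be the set of leading indices of nonzero vectors of $L_X$. Two vectors of $\alpha(X)$ that agree on $D_X$ are equal, since their difference can have no leading index. Each $\alpha_j$ takes at most $2^m$ values on $X$. Hence $|X|\leq2^{m|D_X|}$, which gives $|D_X|>p^{3/2}$. Define $L_Y$ and $D_Y$ in the same way; then $|D_Y|>p^{3/2}$.

Put $\rho_h(z)=\beta_h(z)-Q_h(\alpha(z),\alpha(z))$. For $a\in X$ and $y\in Y$ we have $\rho_h(a+y)=0$, that is,
\[
2Q_h(\alpha(a),\alpha(y))=\rho_h(a)+\rho_h(y).
\]
Taking differences in $a$ and in $y$ cancels the right-hand side. The characteristic is odd, so by bilinearity every $Q_h$ with $h\in H$ vanishes on $L_X\times L_Y$.

By Lemma~\ref{lem:parabola}, there are $u\in L_X$ and $v\in L_Y$ whose leading indices $i$ and $j$ satisfy $h=i+j\in H$. If $i'+j'=h$ and $i'\neq i$, then $i'>i$ or $j'>j$, and so $u_{i'}v_{j'}=0$. Thus $Q_h(u,v)=u_iv_j\neq0$, a contradiction.
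\end{proof}

\begin{lem}\label{lem:Ctest}
There are sets $T_1,\ldots,T_M$ with $C\subseteq T_r\subseteq U_0$, each produced by a circuit of size $2^{O(p^2)}n$, such that every $a\notin C$ lies in at most $M/3$ of them. In particular, a uniformly chosen $T_r$ is a test for $C$.
\end{lem}

\begin{proof}
Let $T_r$ consist of all $a\in U_0$ with $\pi_r(\rho_h(a))=0$ for all $h\in H$, where $\rho_h$ is as in the previous proof. Clearly $C\subseteq T_r$. If $a\in U_0\setminus C$, then some $\rho_h(a)$ is a nonzero element of $W$, and Lemma~\ref{lem:ag}(c) applies.

By Lemma~\ref{lem:ag}(b), membership of $a\in U$ in $T_r$ is determined by
\[
\varphi(a)=\Big(\chi(a),\ \big(\pi_r(\alpha_j(a))\big)_{j\in J},\ \big(\pi_r(\beta_h(a))\big)_{h\in H}\Big).
\]
This is a homomorphism to a group of order at most $2p\cdot q^{p^2+4p}$. Now apply Lemma~\ref{lem:dp} with $\kappa=p+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

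Given $p$ and a large $n$, let $m$ be the largest multiple of $2p$ with $(p^2+10^5p)m+2p\leq n$. Then $p^2m\geq(1-10^5/p)n-O(p^3)$. Take the set $C$ from Section~\ref{sec:step3}, and let $A=C\cup(U\setminus U_0)$.

By Lemmas~\ref{lem:upper} and~\ref{lem:Ctest}, $f_A$ is solved by a probabilistic circuit of size $2^{O(p^2)}n$. By Lemmas~\ref{lem:lower} and~\ref{lem:Cthin} and by \eqref{eq:size}, the size $s$ of any deterministic circuit solving $f_A$ satisfies
\[
\log s\geq p^2m-\tfrac12pm\log(2p)-3p^{3/2}m-\log(8p^2)
\geq\big(1-O(p^{-1/2})\big)n-O(p^3).
\]
All hidden constants here are absolute. A large enough fixed prime $p=p(\epsilon)$ gives the first claim. A prime $p=\Theta((\log\log n)^{1/3})$ gives the second. \qed

\subsection{Proof of Corollary~\ref{cor:matroid}}
Take the set $C$ above, for a large fixed $p$, and let its vectors have $w$ ones. Form a new block system $U'$ with a single block of size $n$ and quota $w$, labeled by the elements of $\ZZ/n\ZZ$. Choose a color $\gamma$ with $|C\cap U'_\gamma|\geq|C|/n$, and let $A'=C\cup(U'\setminus U'_\gamma)$.

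The test of Lemma~\ref{lem:Ctest} is also a test for $C$ within $U'$, so Lemma~\ref{lem:upper} gives probabilistic size $O(n^3)$. Subsets of thin sets are thin, so Lemma~\ref{lem:lower} gives the same deterministic lower bound as above, up to a factor of $n^3$.

It remains to check the basis exchange axiom for $A'$, viewed as a family of sets. Let $a,b\in A'$ and $e\in a\setminus b$. If $|b\setminus a|=1$, the only possible exchange gives $b$. Otherwise, $e$ can be exchanged for two different elements of $b\setminus a$. The two resulting sets have different colors, so at least one of them is in $A'$. \qed

\subsection{Proof of Corollary~\ref{cor:scalar}}
Take the sets $T_r$ from Lemma~\ref{lem:Ctest}. We claim that, for all $x\in\RR^n$,
\begin{equation}\label{eq:avg}
M\cdot f_A(x)=\opt\Big\{M\cdot f_{U\setminus U_0}(x),\ \sum_{r=1}^Mf_{T_r}(x)\Big\}.
\end{equation}
For fixed $p$, the right-hand side has a circuit of size $O(Mn)=O(n^2)$.

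Let $a^*$ and $\delta$ be as in Section~\ref{sec:step1}. Neither term on the right is better than $M\skal{a^*,x}$. If $a^*\in A$, then one of them equals $M\skal{a^*,x}$: the first if $a^*\notin U_0$, and the second if $a^*\in C$.

Now let $a^*\in U_0\setminus C$. By Lemma~\ref{lem:swap}, the left-hand side and the first term are both worse than $M\skal{a^*,x}$ by exactly $M\delta$. At least half of the sets $T_r\subseteq U_0$ miss $a^*$, and by the same lemma all their vectors have loss at least $2\delta$. So the second term is worse by at least $M\delta$. This proves \eqref{eq:avg}. \qed

\section{Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

In this section $\opt=\min$, and we choose new parameters:
\[
q=2^{24k+32},\qquad m=\lfloor n/2^{28k+35}\rfloor,\qquad N=2^{4k+3}m.
\]
Then $Nq\leq n$, and $m\geq4$ if $c$ is large enough. For each \emph{position} $j=1,\ldots,N$, take a block of variables $x_{j,\sigma}$ with $\sigma\in\FF_q$, and give it quota $1$. The remaining variables are singleton blocks with quota $0$. We identify $U$ with the set of words $\FF_q^N$. The label of $x_{j,\sigma}$ is $\sigma$, so the color of a word is the sum of its letters.

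Take an inclusion-maximal linear code in $\FF_q^N$ with minimum distance greater than $m$. By maximality, the balls of radius $m$ around its words cover $\FF_q^N$, and each ball has at most $\binom Nmq^m$ elements. Let $C$ be the subcode of words of color $0$. Then
\begin{equation}\label{eq:gv}
|C|\geq q^{N-m-1}\Big/\binom Nm .
\end{equation}
Let $A=C\cup(U\setminus U_0)$.

For a uniformly random $y$ in the dual code of $C$, the set $\{a\in U\colon\sum_jy_ja_j=0\}$ contains $C$, and contains any other given word with probability $1/q$. By Lemma~\ref{lem:dp}, it is a test of size $O(nq)$. Lemma~\ref{lem:upper} now gives (i).

To prove (ii), let a circuit $F$ of size $s$ approximate $f_A$ within the factor $k$, and let $B$ be the set it produces.

\begin{clm}\label{clm:supp}
The support of every $b\in B$ contains the support of a vector of $A$. For every $a\in C$ there is a $b\in B$ with $\supp(b)=\supp(a)$ and coordinate sum at most $kN$.
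\end{clm}

\begin{proof}
If $x$ is $0$ on $\supp(b)$ and $1$ elsewhere, then $f_A(x)\leq F(x)=0$. This proves the first assertion. If $x$ is $1$ on $\supp(a)$ and $kN+1$ elsewhere, then $F(x)\leq kN$. So some $b\in B$ with coordinate sum at most $kN$ has $\supp(b)\subseteq\supp(a)$. The supports are equal by the first assertion.
\end{proof}

A \emph{parse tree} is obtained by unfolding the circuit into a tree, keeping both inputs of each $+$ gate and one input of each $\min$ gate. The vectors of $B$ are exactly the vectors that count the occurrences of variables at the leaves of parse trees. For each $a\in C$, fix a parse tree of the vector $b$ from Claim~\ref{clm:supp}. It has at most $kN$ variable leaves, and each of them \emph{reads} a position $j$, with the letter $a_j$. Every position is read.

Cut this tree into \emph{pieces} as follows. While more than $N/(8k)$ variable leaves remain, take a lowest node with more than $N/(16k)$ remaining variable leaves below it, and detach its remaining subtree. What is left at the end is the last piece. Each piece is rooted at a gate and has at most $N/(8k)$ variable leaves. There are at most $r=16k^2+1$ pieces.

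\begin{clm}\label{clm:paint}
The pieces can be painted red and blue so that some set $R$ of $m$ positions is read only in red pieces, and some set $L$ of $m$ positions is read only in blue pieces.
\end{clm}

\begin{proof}
Call a position \emph{rare} if it is read at most $2k$ times. At least $N/2$ positions are rare. The pieces that read a given rare position read at most $2k\cdot N/(8k)=N/4$ positions in total. So there are at least $N^2/8$ ordered pairs of rare positions that share no piece.

Paint the pieces independently and uniformly at random. For each such pair, with probability at least $2^{-4k}$ the first position is read only in red pieces and the second only in blue pieces. Hence, for some painting, the product of the numbers of red-only and blue-only positions is at least $2^{-4k}N^2/8=Nm$. Both numbers are at most $N$, so both are at least $m$.
\end{proof}

Number the pieces, and let the \emph{record} of $a$ consist of
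\begin{itemize}
\item the number of pieces and, for each piece, its root gate, its parent piece and its paint;
\item the disjoint sets $R$ and $L$;
\item the letters of $a$ outside $R\cup L$, and the sum $\sum_{j\in R}a_j$.
\end{itemize}
There are at most $r(2sr)^r\binom Nm^2q^{N-2m+1}$ possible records.

\begin{clm}\label{clm:record}
Distinct words of $C$ have distinct records.
\end{clm}

\begin{proof}
Let $a,a'\in C$ have the same record. Corresponding pieces of their trees have the same root gate, and have subtrees detached at the same gates. So the red pieces of $a$ and the blue pieces of $a'$ can be glued into a parse tree of some $b\in B$.

Let $a''$ be the word that agrees with $a$ on $R$ and with $a'$ elsewhere. Red pieces do not read $L$, blue pieces do not read $R$, and $a$ and $a'$ agree outside $R\cup L$. Hence $\supp(b)\subseteq\supp(a'')$, and Claim~\ref{clm:supp} yields $a''\in A$. The words $a$ and $a'$ have the same sum on $R$, so $\chi(a'')=\chi(a')=0$. Therefore $a''\in C$.

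Now $a''$ differs from $a'$ only within $R$, and from $a$ only within $L$. The minimum distance of $C$ exceeds $m$, so $a=a''=a'$.
\end{proof}

We have $\binom Nm\leq(\mathrm{e}N/m)^m\leq2^{(4k+5)m}$ and $q^{m-2}\geq q^{m/2}\geq2^{(12k+16)m}$. So Claim~\ref{clm:record} and \eqref{eq:gv} give
\[
(4sr)^r\geq r(2sr)^r\geq q^{m-2}\Big/\binom Nm^3\geq2^m .
\]
Thus $s\geq2^{m/r}/(4r)$. Since $m/r\geq n/2^{O(k)}$ and $n\geq2^{ck}$, this is at least $2^{n/2^{ck}}$ for a large enough absolute constant $c$. \qed

\begin{rem}[Uniformity]
For fixed $k$, the argument works equally well with a Reed--Solomon code of distance $m+1$ over a prime field of size $N\leq q\leq2N$, and with $n=Nq$ variables. The probabilistic circuit then has size $O(n^{3/2})$ and can be sampled in polynomial time, while the nonuniform lower bound is $2^{\Omega(\sqrt n)}$. So, in this model, the uniform derandomization of pure DP discussed in \cite[Remark~2]{J20} fails as well.
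\end{rem}

\section{Derandomization without a majority vote}\label{sec:derand}

In this section, $\xb$ is the random set produced by a probabilistic circuit of size $s$ solving $f_A$.

\subsection{Proof of Theorem~\ref{thm:lp}}
We use three known facts.
\begin{itemize}
\item If $B$ is produced by a circuit of size $s$, then $\xc(\conv(B))=O(s)$; see~\cite{HY23,HL24}. Hence $\xc(P(B))=O(s+n)$.
\item For polytopes $P$ and $Q$, we have $\xc(P\cap Q)\leq\xc(P)+\xc(Q)$ and, by Balas~\cite{B98}, $\xc(\conv(P\cup Q))\leq\xc(P)+\xc(Q)+2$.
\item A $0/1$ polytope in $\RR^n$ has $2^{O(n\log n)}$ facets; see~\cite{Z00}.
\end{itemize}
Consider minimization; for maximization, reverse the inequalities.

The polytope $P(A)$ is the convex hull of the $0/1$ vectors lying above members of $A$. It is closed upwards within the cube, and it is full-dimensional in the coordinates that are not constantly $1$ on $A$. It is therefore cut out of the cube by $2^{O(n\log n)}$ inequalities of the form $\skal{x,y}\geq f_A(x)$ with $x\in\RR_+^n$. A polytope $Q\subseteq[0,1]^n$ equals $P(A)$ if it meets the following $2^{O(n\log n)}$ \emph{requirements}: it contains each vertex of $P(A)$, and it satisfies each of these inequalities.

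The random polytope $P(\xb)$ meets each single requirement with probability at least $2/3$. For a vertex, this follows from Lemma~\ref{lem:generic}, since the vertex lies above an extremal member of $A$. For an inequality, it follows because $\skal{x,y}\geq f_{\xb}(x)$ for all $y\in P(\xb)$.

Polytopes do admit a majority operation:
\[
\Med(Q_1,Q_2,Q_3)=\conv\big((Q_1\cap Q_2)\cup(Q_1\cap Q_3)\cup(Q_2\cap Q_3)\big).
\]
A point that lies in two of the $Q_i$ lies in their median. An inequality that is valid for two of the $Q_i$ is valid for all three intersections, and hence for the median.

Apply $\Med$ along a complete ternary tree of depth $d$, with independent copies of $P(\xb)$ at the leaves. The result fails a given requirement with probability at most $e_d$, where $e_0=1/3$ and $e_{d+1}=3e_d^2-2e_d^3$. We have $e_3<1/6$ and $3e_{d+1}\leq(3e_d)^2$, so $e_d\leq2^{-2^{d-3}}$ for $d\geq3$. By the union bound, for some $d$ with $2^d=O(n\log n)$, some outcome meets all requirements and so equals $P(A)$.

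Each level of the tree multiplies the bound on the extension complexity by $6$ and adds a constant; empty intersections are simply omitted. Since $\log6<3$, we get $\xc(P(A))=O(6^d(s+n))=O(n^3(s+n))$. \qed

\subsection{Proof of Theorem~\ref{thm:eq}}
Take a positive vector $y$ whose coordinates are linearly independent over $\QQ$, and let $x=E^{\top}y$. Then $f_A(x)=\skal{y,d}$. A vector $b\in\NN^n$ satisfies $\skal{b,x}=\skal{y,d}$ if and only if $Eb=d$, that is, if and only if $b\in A$.

Call a realization of the circuit \emph{good} if it is correct on this one weighting $x$. The $x$-tight subcircuit of a good realization producing $B$ produces exactly $B\cap A$.

Since $E$ is nonnegative and has no zero columns, no two vectors of $A$ are comparable, and so all of them are extremal. By Lemma~\ref{lem:generic}, for each $a\in A$, the circuit is good and produces $a$ with probability at least $1/3$. Take $r=\lfloor3\ln|A|\rfloor+1$ independent copies. Since $|A|(2/3)^r<1$, there is an outcome in which every $a\in A$ is produced by a good copy. Discard the other copies, and join the $x$-tight subcircuits of the good ones by $\opt$ gates. The resulting circuit produces exactly $A$ and has at most $r(s+1)$ gates. \qed

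\end{document}
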